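\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\ee}{\varepsilon}
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\Sn}{S^{n-1}}
\newcommand{\conv}{{\mathrm{conv}}\,}
\newcommand{\di}{\diamondsuit}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{prob}[thm]{Problem}

\begin{document}

\title{A short proof of Klain's theorem and its extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Klain showed that successive Steiner symmetrals of a compact convex set converge when only finitely many hyperplanes are used. Bianchi, Gardner, and Gronchi extended this to fiber, Schwarz, Minkowski, and Minkowski-Blaschke symmetrization, and to a class of symmetrizations defined by axioms. All these results are deduced here from one lemma on continuous functions on the sphere, proved in a few lines from Jensen's inequality. No continuity of the symmetrization is required, lower-dimensional sets need no separate treatment, and inner and outer rotational symmetrization are also covered. The same argument gives Klain's theorem for Schwarz symmetrization of compact sets.
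\end{abstract}

\maketitle

\section{Introduction}

Since Steiner's work on the isoperimetric problem, symmetrization has been used to prove inequalities by moving a set, step by step, toward a ball. The method depends on knowing that the successive symmetrals converge, and for an arbitrary sequence of hyperplanes they need not; see \cite[Example~2.1]{BBGV}. Klain \cite[Theorem~5.1]{Kla} found that this cannot happen if the hyperplanes are taken from a finite set $\cF$. The successive Steiner symmetrals of a compact convex set then converge, and the limit is symmetric in every hyperplane that is used infinitely often. Bianchi, Burchard, Gronchi, and Vol\v{c}i\v{c} \cite[Theorem~6.1]{BBGV} proved the same for compact sets.

The main result of Bianchi, Gardner, and Gronchi \cite{BGG2} carries Klain's theorem over to subspaces of any dimension $i\in\{1,\dots,n-1\}$. It is stated in three parts: \cite[Theorem~5.6]{BGG2} for fiber symmetrization, \cite[Theorem~5.7]{BGG2} for Minkowski symmetrization and every continuous symmetrization with Properties 1--3 of Section~\ref{symm} below, and \cite[Theorem~5.11]{BGG2} for Schwarz and Minkowski-Blaschke symmetrization. The universal sequences of \cite[Section~6]{BGG2} are built on it. The proof is modeled on those in \cite{Kla} and \cite{BBGV}. It first determines the equality cases for a weighted volume called the layering function, using the equality condition in the Brunn-Minkowski inequality and an approximation of Schwarz symmetrals by Steiner symmetrals. It then extracts a subsequence along which the members of $\cF$ first appear in a fixed order, and runs an induction over $\cF$ in the symmetric difference metric. Sets without interior points are dealt with separately.

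Our purpose is to give a proof that needs none of these steps. In each case considered in \cite{BGG2}, the support function of a symmetral is at most the average of the original support function over a group of orthogonal maps (Lemma~\ref{contain}). This inequality alone forces convergence (Lemma~\ref{key}). Indeed, once a term of the sequence lies below a cluster point plus a small constant, averaging over a group that does not fix the cluster point would lower a certain decreasing functional past its limit. So no such group is ever used again, and the upper bound persists. Theorem~\ref{main}, which contains the three theorems just cited, follows at once. It also applies to inner and outer rotational symmetrization.

Several ingredients come from earlier work. The containments in Lemma~\ref{contain} are from \cite[Corollary~7.3]{BGG1} and \cite[Section~4]{BGG2}; they are proved in full below. Coupier and Davydov \cite{CD} used containment in the Minkowski symmetral to compare Steiner and Minkowski processes. Ulivelli \cite{U2} did so to show that the symmetrizations of compact convex sets with Properties 1--3 all converge along the same sequences of subspaces. Combined with the Minkowski case of \cite[Theorem~5.7]{BGG2}, this already removes the continuity hypothesis for them. Closest to our starting point is Ulivelli's recent proof \cite{U3} that, for arbitrary subspaces, such symmetrals converge after suitable rotations. He uses the same inequality between support functions, for reflections, with an $L^2$ norm as the decreasing functional; a further argument would be needed to discard the rotations when $\cF$ is finite. Finally, examining the first map that fails to fix a cluster point is a familiar device for products of finitely many contractions, as in Amemiya and And\^o \cite{AA} and Elsner, Koltracht, and Neumann \cite{EKN}, and a form of it underlies Klain's proof. What is added here is the one-sided version in Lemma~\ref{key}, which applies to an inequality and so never refers to the symmetrization itself.

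Example~\ref{exrot} shows that Property~3 cannot be omitted, a point raised in \cite[Problem~8.1]{BGG2}. Section~\ref{compact}, which is not needed for Theorem~\ref{main}, gives short proofs of the results on compact sets in \cite[Theorems~7.1, 7.3, and~7.4]{BGG2}.

\section{Preliminaries}\label{prelim}

We work in $\R^n$, $n\ge 2$, with origin $o$, unit ball $B^n$, and unit sphere $\Sn$. The set of $i$-dimensional linear subspaces is $\cG(n,i)$, and always $i\in\{1,\dots,n-1\}$. If $H\in\cG(n,i)$, then $x|H$ is the orthogonal projection of $x$ on $H$ and $R_Hx=2(x|H)-x$. We put $G_H=\{\mathrm{Id},R_H\}$ and let $\overline{G}_H$ be the group of all orthogonal maps that fix $H$ pointwise. A set is {\em $H$-symmetric} if it is $G_H$-invariant, and {\em rotationally symmetric} with respect to $H$ if it is $\overline{G}_H$-invariant. When $H$ is understood, a {\em section} of a set is its intersection with $H^\perp+x$ for some $x\in H$.

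The classes of nonempty compact sets, nonempty compact convex sets, and convex bodies (compact convex sets with interior points) are $\cC^n$, $\cK^n$, and $\cK^n_n$. They carry the Hausdorff metric. The support function of $K\in\cK^n$ is $h_K(u)=\max\{x\cdot u:x\in K\}$, regarded as a member of $C(\Sn)$ with the uniform norm. Inclusion and convergence in $\cK^n$ correspond to pointwise order and uniform convergence of support functions. A {\em cluster point} of a sequence is the limit of a subsequence.

The proof of Theorem~\ref{main} uses two classical results. {\em Blaschke's selection theorem} \cite[Section~1.8]{Sch} says that the members of $\cK^n$, or of $\cC^n$, contained in a given ball form a compact space. {\em Urysohn's inequality} \cite[(7.21)]{Sch} says that if $C\subset\R^d$ is nonempty, compact, and convex, then a ball with the same volume as $C$ has radius at most the mean of $h_C$ over $S^{d-1}$. (For $d=1$ the two are equal.) The latter is needed only for Schwarz and inner rotational symmetrization.

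For a compact subgroup $G$ of $O(n)$, with Haar probability measure $dg$, and $f\in C(\Sn)$, let
$$
(P_Gf)(u)=\int_G f(gu)\,dg.
$$
The operator $P_G$ is linear, preserves order, and fixes the $G$-invariant functions, in particular the constants.

\section{Symmetrizations and containment relations}\label{symm}

We follow the terminology of \cite{BGG1,BGG2}. Let $H\in\cG(n,i)$ and $K\in\cK^n$.

The {\em Minkowski symmetral} of $K$ is $M_HK=\frac12K+\frac12R_HK$. The {\em Minkowski-Blaschke symmetral} $\overline{M}_HK$ is the set whose support function at $u$ is the mean of $h_K$ over $\Sn\cap(H^\perp+u)$. In other words,
\begin{equation}\label{avg}
h_{M_HK}=P_{G_H}h_K\quad\text{and}\quad h_{\overline{M}_HK}=P_{\overline{G}_H}h_K.
\end{equation}

Three symmetrals are obtained by replacing each nonempty section $A=K\cap(H^\perp+x)$, $x\in H$, by another subset of $H^\perp+x$. For the {\em fiber symmetral} $F_HK$, this subset is $M_HA$. For the {\em Schwarz symmetral} $S_HK$, it is the closed $(n-i)$-dimensional ball centered at $x$ with the same $(n-i)$-dimensional measure as $A$. For the {\em inner rotational symmetral} $I_HK$, it is the ball centered at $x$ that is congruent to a largest $(n-i)$-dimensional ball in $A$. Points count as balls of radius zero. If $i=n-1$, all three are the {\em Steiner symmetral}.

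The {\em outer rotational symmetral} $O_HK$ is the intersection of the convex bodies $C$ that are rotationally symmetric with respect to $H$ and satisfy $K\subset C+y$ for some $y\in H^\perp$. All six symmetrals belong to $\cK^n$.

An {\em $i$-symmetrization process} $\di$ on $\cK^n_n$ assigns to each $H\in\cG(n,i)$ a map $\di_H$ from $\cK^n_n$ to the $H$-symmetric members of $\cK^n_n$. The following properties, required for all $H$, are those numbered 1, 4, and 7 in \cite{BGG2}.

\smallskip

1. If $K\subset L$, then $\di_HK\subset\di_HL$.

2. If $K$ is $H$-symmetric, then $\di_HK=K$.

3. If $K$ is $H$-symmetric and $y\in H^\perp$, then $\di_H(K+y)=\di_HK$.

\begin{lem}\label{contain}
Let $H\in\cG(n,i)$ and $K\in\cK^n$. Then

\noindent{\rm (i)} $F_HK\subset M_HK$;

\noindent{\rm (ii)} $I_HK\subset S_HK\subset\overline{M}_HK\subset O_HK$;

\noindent{\rm (iii)} $\di_HK\subset M_HK$, if $K\in\cK^n_n$ and $\di$ has Properties {\rm 1--3}.
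\end{lem}

\begin{proof}
(i) For each nonempty section $A$ of $K$ we have $M_HA\subset M_HK$.

(ii) The first inclusion follows by comparing the measures of sections. For the second, write a nonempty section of $K$ as $x+C$, where $x\in H$ and $C\subset H^\perp$. By \eqref{avg},
$$
x+t(B^n\cap H^\perp)=\overline{M}_H(x+C)\subset\overline{M}_HK,
$$
where $t$ is the mean of $h_C$ over $\Sn\cap H^\perp$. By Urysohn's inequality, the ball on the left contains the corresponding section of $S_HK$. For the third inclusion, if $C$ and $y$ are as in the definition of $O_HK$, then $\overline{M}_HK\subset\overline{M}_H(C+y)=C$.

(iii) Fix $u\in\Sn$ and write $R=R_H$. Choose $y\in H^\perp$ with $h_{K+y}(u)=h_{K+y}(Ru)$, that is, with $y\cdot(u-Ru)=h_K(Ru)-h_K(u)$. This is possible because $u-Ru\in H^\perp$, and the right-hand side vanishes if $u=Ru$. The convex body $C=\conv\bigl((K+y)\cup R(K+y)\bigr)$ is $H$-symmetric and $K\subset C-y$, so Properties 1--3 give $\di_HK\subset C$. Since $y\cdot(u+Ru)=0$,
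$$
h_{\di_HK}(u)\le h_C(u)=\tfrac12h_{K+y}(u)+\tfrac12h_{K+y}(Ru)=h_{M_HK}(u).\qedhere
$$
\end{proof}

\section{Klain's theorem and its extensions}\label{klain}

The whole convergence argument is contained in the next lemma.

\begin{lem}\label{key}
Let $(G_m)$ be a sequence taken from a finite set of compact subgroups of $O(n)$. Suppose that $f_0,f_1,\dots$ lie in a compact subset of $C(\Sn)$ and that
$$
f_m\le P_{G_m}f_{m-1}
$$
for all $m\ge1$. Then $(f_m)$ converges uniformly, and its limit is $G_m$-invariant for all sufficiently large $m$.
\end{lem}

\begin{proof}
For $f\in C(\Sn)$, let
$$
\Phi(f)=\log\int_{\Sn}e^{f(u)}\,du.
$$
Then $\Phi$ is continuous and increasing, and $\Phi(f+c)=\Phi(f)+c$ for constants $c$. By Jensen's inequality, $e^{P_Gf}\le P_G(e^f)$, strictly at each point on whose $G$-orbit $f$ is not constant. Integration over $\Sn$ gives $\Phi(P_Gf)\le\Phi(f)$, with equality only if $f$ is $G$-invariant. In particular, $(\Phi(f_m))$ is nonincreasing.

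Let $f$ be any cluster point of $(f_m)$, so that $\Phi(f)\le\Phi(f_m)$ for all $m$. Take $\ee>0$ so small that
\begin{equation}\label{gap}
\Phi(P_Gf)+\ee<\Phi(f)
\end{equation}
for each of the finitely many groups $G$ in the sequence under which $f$ is not invariant. Choose $N$ with $f_N\le f+\ee$. If $m>N$ and $f_{m-1}\le f+\ee$, then $f_m\le P_{G_m}f+\ee$, and hence
$$
\Phi(f)\le\Phi(f_m)\le\Phi(P_{G_m}f)+\ee.
$$
By \eqref{gap}, $f$ is $G_m$-invariant, and therefore $f_m\le P_{G_m}f+\ee=f+\ee$. By induction, both conclusions hold for every $m>N$.

Since $\ee$ can be arbitrarily small, every cluster point of $(f_m)$ is at most $f$. But $f$ was an arbitrary cluster point, so there is only one, and by compactness the sequence converges to it.
\end{proof}

\begin{thm}\label{main}
Let $(H_m)$ be a sequence taken from a finite set $\cF\subset\cG(n,i)$, let $K_0\in\cK^n$, and let $K_m=\di_{H_m}K_{m-1}$ for $m\ge1$. Suppose that one of the following holds.

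\noindent{\rm (i)} $\di$ is fiber or Minkowski symmetrization, or else $K_0\in\cK^n_n$ and $\di$ is any $i$-symmetrization process on $\cK^n_n$ with Properties {\rm 1--3}.

\noindent{\rm (ii)} $\di$ is Schwarz, Minkowski-Blaschke, inner rotational, or outer rotational symmetrization.

\noindent Then $(K_m)$ converges to some $L\in\cK^n$. If $U\in\cF$ occurs infinitely often in $(H_m)$, then $L$ is $U$-symmetric in case {\rm (i)} and rotationally symmetric with respect to $U$ in case {\rm (ii)}.
\end{thm}

\begin{proof}
Let $G_m=G_{H_m}$ in case (i) and $G_m=\overline{G}_{H_m}$ in case (ii), and choose $r>0$ with $K_0\subset rB^n$. Unless $\di$ is outer rotational symmetrization, Lemma~\ref{contain} and \eqref{avg} give
$$
h_{K_m}\le P_{G_m}h_{K_{m-1}}.
$$
By induction, $K_m\subset rB^n$ for all $m$. By Blaschke's selection theorem, Lemma~\ref{key} applies with $f_m=h_{K_m}$, and the limit is the support function of a set $L\in\cK^n$. This set is $G_m$-invariant for all large $m$, as required.

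For outer rotational symmetrization, $K_m\subset rB^n$ by definition and the displayed inequality is reversed, so we take $f_m=-h_{K_m}$ instead.
\end{proof}

If $K_0$ is a convex body, then so is $L$. Indeed, for each symmetrization in the theorem, if $K$ contains a ball, then $\di_HK$ contains the ball of the same radius centered at the projection of the center on $H$. Note also that the proof allows the members of $\cF$ to have different dimensions.

Theorem~\ref{main}(i) does not assume that $\di$ is continuous. Property~3, on the other hand, is needed even when $\di$ is continuous.

\begin{ex}\label{exrot}
{\rm Let $n=2$. Given $H\in\cG(2,1)$, take positively oriented orthonormal coordinates in which $H$ is the first axis, and define
$$
\phi(x_1,x_2)=\left(x_1,\frac{x_2}{1+2\max\{0,-x_1x_2\}}\right),\qquad
\di_HK=\conv\bigl(\phi(K)\cup R_H\phi(K)\bigr).
$$
This is a continuous $1$-symmetrization process on $\cK^2_2$ with Property~1. It has Property~2 because $\phi(x)\in[x,R_Hx]$ and $\phi$ fixes at least one of $x$ and $R_Hx$.

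Let $Q=\{x\in[-1,1]^2:|x_1|+|x_2|\le3/2\}$, and let $T_j$ be the closed corner triangle cut from the square in the $j$th quadrant. Put $K_0=Q\cup T_1\cup T_2$. When $H$ is the first axis, $\phi(T_1)=T_1$ and $\phi(T_2)\subset[-1,1]\times[-1/2,1/2]\subset Q$. Hence $\di_HK_0=Q\cup T_1\cup T_4$, which is $K_0$ turned clockwise through a right angle. The construction commutes with rotations. So if the two axes are used alternately, each step is another such turn, and the symmetrals do not converge.\qed}
\end{ex}

\section{Symmetrals of compact sets}\label{compact}

The definitions of $S_HK$ and $M_HK$ make sense for $K\in\cC^n$. Both operations map $\cC^n$ to itself, preserve inclusions, and fix balls centered at $o$, and $S_H$ preserves volume. For $\delta>0$, write $K^\delta=K+\delta B^n$. We shall use the {\em Brunn-Minkowski inequality} \cite{Gar}: if $A,D\subset\R^d$ are nonempty and compact, the volume of $A+D$ is at least that of the sum of two balls with the same volumes as $A$ and $D$.

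The role of $\Phi$ is now played by
$$
\Psi(K)=\int_{\R^n}\|x\|^2w_K(x)\,dx,\quad\text{where}\quad
w_K(x)=\max\{0,1-\mathrm{dist}(x,K)\}=\int_0^1 1_{K^\delta}(x)\,d\delta.
$$
Functionals of this type are described in \cite[Section~1]{BBGV}. Clearly $\Psi$ is increasing. It is continuous on $\cC^n$, since $|w_K-w_L|$ is bounded by the Hausdorff distance between $K$ and $L$.

\begin{lem}\label{par}
Let $H\in\cG(n,i)$ and $K\in\cC^n$.

\noindent{\rm (i)} $(S_HK)^\delta\subset S_H(K^\delta)$, and if $S_HK=K$, then $S_H(K^\delta)=K^\delta$.

\noindent{\rm (ii)} $S_H(K^\delta)\to S_HK$ as $\delta\to0$.

\noindent{\rm (iii)} $\Psi(S_HK)\le\Psi(K)$, with equality only if $S_HK=K$.
\end{lem}

\begin{proof}
(i) The set $(S_HK)^\delta$ is the union of the sets $S_HA+D$, where $A$ and $D$ are nonempty sections of $K$ and $\delta B^n$. Each such set is a ball, centered in $H$, in a translate of $H^\perp$. Its measure is at most that of $A+D\subset K^\delta$, by the Brunn-Minkowski inequality, and the inclusion follows. Moreover, each nonempty section of $(S_HK)^\delta$ is a compact union of concentric balls centered in $H$, hence itself such a ball. This gives the second statement.

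(ii) As $\delta$ decreases to $0$, each section of $K^\delta$ decreases to the corresponding section of $K$. The measures therefore converge, and by compactness the former is eventually empty if the latter is empty. So the compact sets $S_H(K^\delta)$ decrease to $S_HK$.

(iii) Among subsets of $H^\perp+x$, $x\in H$, of a given measure, the ball centered at $x$ minimizes the integral of $\|\cdot\|^2$, uniquely up to a null set. With (i) and Fubini's theorem, this gives
$$
\int_{(S_HK)^\delta}\|x\|^2\,dx\le\int_{S_H(K^\delta)}\|x\|^2\,dx\le\int_{K^\delta}\|x\|^2\,dx,
$$
with equality throughout only if the three sets agree up to null sets. Integration over $\delta\in(0,1)$ yields the inequality. In the case of equality, the three sets agree up to null sets for almost all such $\delta$, so $w_{S_HK}=w_K$ almost everywhere, and hence everywhere by continuity. As $K=\{w_K=1\}$, we obtain $S_HK=K$.
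\end{proof}

The next result is \cite[Theorem~7.1]{BGG2} and, for $i=n-1$, the statement on Hausdorff convergence in \cite[Theorem~6.1]{BBGV}.

\begin{thm}\label{cpt}
Let $(H_m)$ be a sequence taken from a finite set $\cF\subset\cG(n,i)$, let $K_0\in\cC^n$, and let $K_m=S_{H_m}K_{m-1}$. Then $(K_m)$ converges to a set $L\in\cC^n$ that is rotationally symmetric with respect to each $U\in\cF$ occurring infinitely often in $(H_m)$.
\end{thm}

\begin{proof}
The sets $K_m$ lie in a fixed ball. Let $L$ be any cluster point. By Lemma~\ref{par}(iii), $\Psi(L)\le\Psi(K_m)$ for all $m$. By Lemma~\ref{par}(ii) and (iii), every sufficiently small $\ee>0$ satisfies $\Psi(S_U(L^\ee))<\Psi(L)$ for all $U\in\cF$ with $S_UL\neq L$. Choose $N$ with $K_N\subset L^\ee$. If $m>N$ and $K_{m-1}\subset L^\ee$, then $K_m\subset S_{H_m}(L^\ee)$, so
$$
\Psi(L)\le\Psi(K_m)\le\Psi(S_{H_m}(L^\ee)).
$$
Hence $S_{H_m}L=L$, and $K_m\subset L^\ee$ by Lemma~\ref{par}(i). By induction, both conclusions hold for all $m>N$. Every cluster point is thus contained in $L$, and since $L$ was arbitrary, there is only one.
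\end{proof}

A sequence $(H_m)$ in $\cG(n,i)$ is {\em $\di$-universal} for a class of sets if, for each $K$ in the class, there is an $r\ge0$ such that $\di_{H_m}\cdots\di_{H_l}K\to rB^n$ as $m\to\infty$, for every $l\in\N$. For completeness we include \cite[Theorems~7.3 and~7.4]{BGG2}, which do not depend on Klain's theorem. The proof is a condensed form of the one given there; for another treatment of the Minkowski case, see \cite{U1}.

\begin{thm}\label{univ}
Let $\di$ be Schwarz or Minkowski symmetrization. A sequence in $\cG(n,i)$ that is $\di$-universal for $\cK^n_n$ is also $\di$-universal for $\cC^n$.
\end{thm}

\begin{proof}
Let $V$ be volume in the Schwarz case and mean width in the Minkowski case, so that $\di$ preserves $V$ on $\cK^n$. Let $K\in\cC^n$ and $K_m=\di_{H_m}\cdots\di_{H_l}K$. The radii $r_m=\max\{\|x\|:x\in K_m\}$ decrease to some $r\ge0$. We first show that every cluster point $L\subset rB^n$ equals $rB^n$, which is clear if $r=0$.

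Let $r>0$. If $L$ misses a point of $r\Sn$, then so does $\conv L$, and for small $\ee>0$ the convex body $C=(\conv L)^\ee$ has $V(C)<V(rB^n)$. Some $K_N$ lies in $C$. The symmetrals of $C$ along $H_{N+1},H_{N+2},\dots$ contain the corresponding sets $K_m$ and converge to a ball $sB^n$ with $s<r$, a contradiction. So every cluster point contains $r\Sn$.

Now take a subsequence along which $K_m\to L$, $K_{m-1}\to L'$, and $H_m\to H$. In the Minkowski case, $L=M_HL'\supset\frac12r\Sn+\frac12r\Sn=rB^n$. In the Schwarz case, $[x,R_{H_m}x]\subset K_m$ whenever $x\in K_m$. Hence $L$ contains the segments $[x,R_Hx]$, $x\in r\Sn$, whose union is $rB^n$. Thus $K_m\to rB^n$.

It remains to see that $r$ does not depend on $l$. In the Minkowski case, $V(\conv K_m)=V(\conv K)$ for all $m$, so $V(rB^n)=V(\conv K)$. In the Schwarz case, $V(K)\le V(r_mB^n)$ for all $m$, while Lemma~\ref{par}(i) gives $V(rB^n)\le V((K_m)^\delta)\le V(K^\delta)$ for each $\delta>0$ and large $m$. Therefore $V(rB^n)=V(K)$.
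\end{proof}

\section{An open problem}

The following part of \cite[Problem~8.3]{BGG2} is not settled by our method.

\begin{prob}
Does Klain's theorem hold for fiber symmetrization of arbitrary compact sets?
\end{prob}

Ulivelli \cite{U1} answered the corresponding question for Minkowski symmetrization affirmatively. He did the same for fiber symmetrization when $i\le n-2$ and the set contains the boundary of its convex hull. The proof of Theorem~\ref{cpt} does not apply, because $F_H$ can increase $\Psi$: for $y\in H^\perp\setminus\{o\}$, it takes $\{-y,y\}$ to $\{-y,o,y\}$.

\end{document}
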